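# Optimal and integral cyclotomic models for character triples with Galois action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ladisch proved that a character triple $(\widehat G,N,\theta)$ with Galois action has the same Brauer–Clifford class as one whose character is induced from a cyclic normal subgroup $C$. We show that $|C|$ can be taken to be an explicit integer $n(\theta)$, independent of $\widehat G$ and of the ground field. It divides $\operatorname{lcm}(c,2\operatorname{rad}k)$, where $c$ is the conductor and $k$ the codegree of $\theta$. We prove that the formula for $n(\theta)$ is best possible. We also lift the equality of classes to a graded Morita equivalence over rings such as $\mathbb Z[1/k]$.

## 1. Introduction

Write $\mu_j$ for the group of $j$-th roots of unity and $\mathbb Q_j=\mathbb Q(\mu_j)$. Let $F\subseteq\mathbb C$ be a field. A *triple over $F$* consists of an exact sequence of finite groups
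$$1\to N\to\widehat G\xrightarrow{\kappa}G\to1$$
and a character $\theta\in\operatorname{Irr}N$ that is *semi-invariant*: every $\widehat G$-conjugate of $\theta$ is Galois conjugate to $\theta$ over $F$. Then $G$ acts on $F(\theta)$.

Let $e$ be the primitive central idempotent of $FN$ belonging to $\theta$. Turull's class $[[\theta,\kappa,F]]\in\operatorname{BrCliff}(G,F(\theta))$ is the class of the $G$-algebra $\operatorname{End}_{FN}(U)$, for any nonzero finite-dimensional $F\widehat Ge$-module $U$. The centre of this algebra is identified with $F(\theta)$ by the central character $\omega_\theta$. The class determines the character theory above $\theta$, including fields of values and Schur indices [T, §7].

A *cyclotomic model of level $j$* for the triple is a triple $(\widehat G_1,N_1,\theta_1)$ over $F$, with quotient map $\kappa_1:\widehat G_1\to G$, such that:

* $F(\theta_1)=F(\theta)$ as $G$-fields, and $[[\theta_1,\kappa_1,F]]=[[\theta,\kappa,F]]$;
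* there is a cyclic subgroup $C\trianglelefteq\widehat G_1$ of order $j$, contained in $N_1$, with a faithful semi-invariant linear character $\lambda$, such that $\theta_1=\lambda^{N_1}$ and $N_1/C\cong\operatorname{Gal}(F(\lambda)/F(\theta))$.

### Previous results

The best general result I know of is the following.

**Theorem (Ladisch [L, Theorem A]).** *Every triple has a cyclotomic model.*

The case $G=1$ is the Brauer–Witt theorem. Ladisch's theorem is an ingredient in the reduction of the Galois–McKay conjecture [NSV, Theorem 4.1]. It is a statement over fields of characteristic zero, its model is constructed separately for each extension, and it states no bound on the level. Its proof assembles $\lambda$ from linear characters of subgroups of $N$, so the bound suggested by that method is $\exp N$.

Three other results are relevant.

* Solomon [S] showed that $\theta$ is realizable over $\mathbb Q(\theta,\mu_{2\operatorname{rad}|N|})$, where $\operatorname{rad}$ denotes the product of the prime divisors.
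* An invariant $\theta$ has an associated projective representation with cyclotomic entries and a factor set of roots of unity [NSV, Corollary 1.2]. This builds on Reynolds [Re], whose cyclotomic field depends on the order of the whole group.
* For an invariant $\theta$ of $p$-defect zero, Fong's second reduction (originating in [F]) gives a Morita equivalence with a central extension of $G$. It treats one prime at a time, over a splitting $p$-modular system.

### New results

Attach the following data to $\theta$:

* $E=\mathbb Q(\theta)$ and its conductor $c$, the least integer with $E\subseteq\mathbb Q_c$;
* the codegree $k=|N:\ker\theta|/\theta(1)$, and the set $\pi$ of primes dividing $k$;
* the number $w$ of roots of unity in $E$ whose order is a $\pi$-number;
* $\varepsilon=4$ if $2\in\pi$ and $N/\ker\theta$ has nonabelian Sylow $2$-subgroups, and $\varepsilon=1$ otherwise.

Put
$$\pi^*=\{p\in\pi:\gcd(p(p-1),w)>1\},\qquad n(\theta)=\operatorname{lcm}\Big(c,\ \varepsilon,\ \prod_{p\in\pi^*}p\Big).$$

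The integer $n(\theta)$ depends only on $(E,\pi,\varepsilon)$. For even $k$ it equals $\operatorname{lcm}(c,\varepsilon,\operatorname{rad}k)$. It always divides both $\exp N$ and $\operatorname{lcm}(c,2\operatorname{rad}k)$. For example, it equals $c$ for $p$-groups of odd order, divides $4$ for rational characters of $2$-groups, and equals $1$ for rational characters of odd codegree.

**Theorem A.** *Every triple over $F$ has a cyclotomic model with the following properties.*

1. *Its level is $n(\theta)$. The data $(N_1,C,\lambda)$ depend only on $(N,\theta,F)$, and not on $\widehat G$.*
2. *Let $R$ be an integrally closed domain with fraction field $F$ and $1/k\in R$. Let $e_1\in FN_1$ be the idempotent belonging to $\theta_1$. For all $H\le G$ there are $R$-linear equivalences*
$$\Phi_H:\ R[\kappa_1^{-1}(H)]e_1\text{-Mod}\longrightarrow R[\kappa^{-1}(H)]e\text{-Mod}$$
*that commute with restriction, induction, and tensoring with $RH$-modules. The equivalence $\Phi_G$ is given by a $G$-graded bimodule.*
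3. *There is a homomorphism $\iota:C_{\widehat G}(N)\to C_{\widehat G_1}(N_1)$ over $G$ such that $\Phi_G$ carries the action of $\iota(g)$ to the action of $g$.*

Here $R\widehat Ge$ is the image of $R\widehat G$ in $F\widehat Ge$. It is a direct factor of $R[\widehat G/\ker\theta]$.

For $F=\mathbb Q$ we may take $R=\mathbb Z[1/k]$. Morita equivalences survive base change, so one model then works over $\mathbb Q$ and simultaneously over $\mathbb Z_p$ and $\mathbb F_p$ for every $p\nmid k$. The group $C$ is a $p'$-group for all these primes.

**Theorem B (optimality).** *For every $(N,\theta)$ there is a triple $(\widehat G',N',\theta')$, with $\theta'$ invariant and with the same data $(E,\pi,\varepsilon)$, all of whose cyclotomic models over $\mathbb Q$ have level divisible by $n(\theta)$.*

An individual triple may have a smaller model. Theorem B says that the formula cannot be improved for any value of $(E,\pi,\varepsilon)$ that occurs.

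Theorem A comes from a statement about linear groups. If $E\subseteq\mathbb Q_j$, put
$$\mathcal A_j=\{(\alpha,\sigma)\in\operatorname{Aut}N\times\operatorname{Gal}(\mathbb Q_j/\mathbb Q):\theta\circ\alpha=\sigma\circ\theta\}.$$
For a semilinear bijection $t$ normalizing a linear group $N$, let $\sigma_t$ be its field automorphism and $\alpha_t$ the automorphism $x\mapsto txt^{-1}$ of $N$.

**Theorem C.** *Let $\theta$ be faithful and $n=n(\theta)$. Then $\theta$ is afforded by a $\mathbb Q_nN$-module $V$, and there is a finite group $\mathcal G$ of semilinear bijections of $V$, with $N\trianglelefteq\mathcal G$, such that $t\mapsto(\alpha_t,\sigma_t)$ gives an exact sequence*
$$1\to\mu_n\to\mathcal G\to\mathcal A_n\to1.$$

**Corollary D.**

1. *Let $N\trianglelefteq\widehat G$ and $\theta\in\operatorname{Irr}N$ be arbitrary. Every $\chi\in\operatorname{Irr}(\widehat G\mid\theta)$ is realizable over $\mathbb Q_{n(\theta)\exp(\widehat G/N)}$.*
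2. *If $\theta$ is invariant, it has an associated projective representation with entries in $\mathbb Q_{n(\theta)}$ and factor set in $\mu_{n(\theta)}$.*
3. *For fixed $G$, $E$ and $\pi$, only finitely many classes $[[\theta,\kappa,\mathbb Q]]$ occur.*

The proofs do not use Ladisch's theorem, but they adapt several known ideas. The search for an invariant constituent of multiplicity prime to $q$ follows Brauer, Witt, Dade and Schmid; see [L, §7]. We combine it with Solomon's permutation character argument [S] and with a $q$-group argument of Roquette [Ro]. The diagonal action in Section 5 is the method of Marcus [M].

## 2. Preliminaries

In a triple, $\ker\theta$ is normal in $\widehat G$. Factoring it out changes neither the algebras nor the invariants in Theorem A. **We therefore assume that $\theta$ is faithful.**

We use left modules. Passing to duals translates statements about endomorphism algebras into the right-module convention of [L].

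If $p\notin\pi$, then $\theta$ has $p$-defect zero. By [I, Theorem 8.17],
$$\theta(g)\ne0\ \Longrightarrow\ g\text{ is a }\pi\text{-element}.\tag{1}$$
In particular, $c$ is a $\pi$-number. Put
$$n=n(\theta),\qquad m=\operatorname{lcm}(c,\varepsilon,\operatorname{rad}k),\qquad L=\mathbb Q_m,\qquad\Omega=\mathbb Q_{\exp N}.$$
Then $m$ is a $\pi$-number and $n\mid m\mid\exp N$.

The order of $Z(N)$ divides $k$ [I, Theorem 3.12], and $Z(N)$ acts faithfully by scalars from $E$. Also $w\mid\operatorname{lcm}(2,c)$, and $2\in\pi^*$ if $w$ is even. Hence
$$|Z(N)|\text{ divides }w,\quad\text{and}\quad w\text{ divides }n.\tag{2}$$
If $j$ is a $\pi$-number, then $\mu_{\operatorname{rad}j}\subseteq L$, so
$$[L(\mu_j):L]\text{ divides }j.\tag{3}$$

## 3. An invariant linear constituent

The group $\mathcal A=\mathcal A_{\exp N}$ acts on pairs $(Y,\psi)$, where $Y\le N$ and $\psi$ is a character of $Y$, by
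$$(\alpha,\sigma)(Y,\psi)=(\alpha(Y),\ \sigma\circ\psi\circ\alpha^{-1}).$$
This action fixes $(N,\theta)$ and respects restriction, induction and multiplicities.

**Proposition 1.** *Let $q$ be a prime and $P$ a Sylow $q$-subgroup of $\mathcal A$. There is a pair $(Y,\varphi)$ with $\varphi$ linear such that:*

* (a) *the $N$-conjugacy class of $(Y,\varphi)$ is $P$-stable;*
* (b) *$[\theta_Y,\varphi]$ and $[L(\varphi):L]$ are prime to $q$;*
* (c) *if $q\notin\pi$, the stabilizer of $(Y,\varphi)$ in $N$ is a $q'$-group.*

*Proof.* Let $X=N\rtimes P$, where $(\alpha,\sigma)$ acts on $N$ as $\alpha$. Then $X$ acts on pairs, with $N$ acting by conjugation and $P$ as above. In this proof, invariance always refers to this action.

Let $D$ be the Sylow $q$-subgroup of $1\times\operatorname{Gal}(\Omega/L)$. It is central in $\mathcal A$ and acts trivially on $N$. Thus $D\le P$ and $D\le Z(X)$.

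Let $\mathcal H$ be the set of subgroups of $X$ that contain $D$ and have a normal $q$-complement which is a cyclic $\pi$-group. This set is closed under conjugation and under passage to subgroups containing $D$.

**Step 1.** *There is $H\in\mathcal H$ such that $X=NH$ and $q\nmid[\theta_{H\cap N},\theta_{H\cap N}]$.*

Let $\mathcal I$ be the $\mathbb Z$-span of the permutation characters $1_H^X$ with $H\in\mathcal H$. By Mackey's formula, $\mathcal I$ is closed under multiplication.

Suppose $\theta(g)\ne0$, and let $Z$ be generated by the $q'$-part of $g$. Choose a Sylow $q$-subgroup $H/Z$ of $N_X(Z)/Z$ containing $gZ$. Then $D\le H$, and $H\in\mathcal H$ by (1). Put $\eta_g=1_H^X$.

If $g$ fixes a coset $xH$, then $x^{-1}Zx\le H$, so $x\in N_X(Z)$. On $N_X(Z)/H$ the element $g$ acts as a permutation of $q$-power order. Therefore
$$\eta_g(g)\equiv|N_X(Z):H|\not\equiv0\pmod q.$$

Write $|N|_q=q^a$ and $s=q^a(q-1)$. The function
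$$\eta=1-\prod_{\theta(g)\ne0}(1-\eta_g^s)$$
belongs to $\mathcal I$, and $\eta(g)\equiv1\pmod{q^{a+1}}$ whenever $\theta(g)\neq0$. Now
$$|N|\big([\theta\eta_N,\theta]-1\big)=\sum_{g\in N}|\theta(g)|^2(\eta(g)-1)$$
is $q^{a+1}$ times an algebraic integer. So $[\theta\eta_N,\theta]\equiv1\pmod q$.

It follows that $[\theta\,(1_H^X)_N,\theta]$ is prime to $q$ for some $H\in\mathcal H$. By Mackey's formula, Frobenius reciprocity and the invariance of $\theta$, this number equals
$$|X:NH|\,[\theta_{H\cap N},\theta_{H\cap N}].$$
Since $X/N$ is a $q$-group, Step 1 follows.

For such an $H$, write $Y=H\cap N$, and let $Z$ be the normal $q$-complement of $H$. Then $Z\le Y$, and $H/Y$ is a $q$-group.

**Step 2. The case $q\notin\pi$.**

For $\beta\in\operatorname{Irr}Z$ put $a_\beta=[\theta_Z,\beta]$. Suppose that $Z\le T\le N$, that $T$ fixes $(Z,\beta)$, and that $T/Z$ is a $q$-group. Then $T$ splits over $Z$, so $\beta$ extends to a linear character $\hat\beta$ of $T$. By (1), $\theta$ vanishes on $T\setminus Z$. Hence
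$$a_\beta/|T:Z|=[\theta_T,\hat\beta]\in\mathbb Z.\tag{4}$$
Since $\theta$ also vanishes on $Y\setminus Z$,
$$[\theta_Y,\theta_Y]=\frac1{|Y:Z|}\sum_\beta a_\beta^2=\sum_{\beta\bmod Y}a_\beta\cdot\frac{a_\beta}{|Y_\beta:Z|}.$$
The last sum runs over $Y$-orbits. By (4), each summand is an integer multiple of $a_\beta$.

The $q$-group $H/Y$ permutes these orbits and preserves the summands. So some $H$-stable orbit has $q\nmid a_\beta$. The pair $(Z,\beta)$ satisfies (a) because $X=NH$. It satisfies (b) by (3), and (c) by (4).

**Step 3. The case $q\in\pi$.**

The $q$-group $H/Y$ permutes the terms of $[\theta_Y,\theta_Y]=\sum_{\psi\in\operatorname{Irr}Y}[\theta_Y,\psi]^2$. Hence there is a pair $(H,\psi)$ such that

> $H\in\mathcal H$, $X=NH$, and $\psi$ is an $H$-invariant irreducible character of $Y=H\cap N$ with $q\nmid[\theta_Y,\psi]$.

Among all such pairs choose one with $|H|$ minimal, and let $Y$ and $Z$ refer to this $H$. Since $D$ fixes $\psi$, the degree $[L(\psi):L]$ is prime to $q$. It remains to show that $\psi$ is linear. We first prove:

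> $(*)$ If $B\trianglelefteq H$, $B\le Y$, and an irreducible constituent $\beta$ of $\psi_B$ is fixed by $D$, then $\psi_B$ is a multiple of $\beta$.

The stabilizer $H_\beta$ contains $D$, so it belongs to $\mathcal H$. Clifford's theorem gives $H=YH_\beta$, and thus $X=NH_\beta$. The Clifford correspondent $\psi_0\in\operatorname{Irr}(Y_\beta\mid\beta)$ of $\psi$ is $H_\beta$-invariant by uniqueness. Since $\psi_0^Y=\psi$, we have $[\theta_{Y_\beta},\psi_0]=[\theta_Y,\psi]$. Minimality forces $H_\beta=H$, which proves $(*)$.

The subgroup $\ker\psi$ is normal in $H$. Denote images modulo $\ker\psi$ by bars. By (3), $D$ fixes every character of $Z$, so $\bar Z$ is central in $\bar Y$ by $(*)$. Thus $\bar Y=\bar Z\times Q$, where $Q\trianglelefteq\bar H$ is a $q$-group. Moreover $\bar H$ induces a $q$-group of automorphisms on $Q$.

Suppose that $Q$ is nonabelian. Put $r=q$ if $q$ is odd, and $r=4$ if $q=2$. Then $\mu_r\subseteq L$; for $q=2$ this holds because $\varepsilon=4$. So $(*)$ gives:

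> $(**)$ An abelian subgroup of $Q$ that is normal in $\bar H$ and has exponent dividing $r$ acts by scalars in the representation affording $\psi$. It is therefore cyclic and central in $Q$.

Choose $B$ maximal among the abelian subgroups of $Q$ that are normal in $\bar H$. Because $\bar H$ acts on $Q$ as a $q$-group, every nontrivial $\bar H$-invariant subgroup of $Q/B$ contains an $\bar H$-invariant subgroup of order $q$. By maximality this gives $C_Q(B)=B$. It also gives a subgroup $B_1\trianglelefteq\bar H$ with $B<B_1\le Q$ and $|B_1:B|=q$.

Apply $(**)$ to $\{b\in B:b^r=1\}$. It follows that $B$ is cyclic. Since $B$ is not central in $Q$, we have $|B|>r$. Thus $B_1$ is nonabelian, has a cyclic subgroup of index $q$, and has a central element of order $r$.

A nonabelian $q$-group with a cyclic subgroup of index $q$ is dihedral, semidihedral, generalized quaternion, or modular. Groups of the first three types are $2$-groups with centre of order $2$. In the remaining groups, the elements of order dividing $q$ form a subgroup $C_q\times C_q$ [G, Theorems 5.4.3 and 5.4.4]. So $B_1$ has a characteristic subgroup $C_q\times C_q$, contradicting $(**)$.

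Hence $\bar Y$ is abelian, and $\psi$ is linear. ∎

## 4. Proof of Theorem C

We first prove the theorem with $m$ in place of $n$, and then descend.

### 4.1 Realizing $\theta$ over $L$

Given a prime $q$, take $(Y,\varphi)$ from Proposition 1 and put
$$\xi=\sum_{\tau\in\operatorname{Gal}(L(\varphi)/L)}\tau\circ\varphi,\qquad d=[\theta_Y,\xi]=[L(\varphi):L]\,[\theta_Y,\varphi].$$
Then $q\nmid d$. The character $\xi$ is afforded by the $LY$-module $L(\varphi)$. So the Schur index of $\theta$ over $L$ divides $[\theta,\xi^N]=d$ [I, Corollary 10.2]. As $q$ is arbitrary, the index is $1$.

Let $V$ be an $LN$-module affording $\theta$, and regard $N$ as a subgroup of $\operatorname{GL}(V)$. Let $\mathcal N$ be the group of all semilinear bijections of $V$ that normalize $N$. The map $t\mapsto(\alpha_t,\sigma_t)$ gives an exact sequence
$$1\to L^\times\to\mathcal N\to\mathcal A_m\to1.$$
Indeed, the kernel is $L^\times$ by Schur's lemma. If $\rho$ is a matrix form of $V$ and $(\alpha,\sigma)\in\mathcal A_m$, then $\rho\circ\alpha$ and $\sigma\circ\rho$ have the same character. They are therefore similar over $L$, which gives surjectivity.

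### 4.2 Reducing the scalars to $\mu_m$

Put $\Pi=\mathcal A_m/(\operatorname{Inn}N\times1)$. By (2), $N\cap L^\times=Z(N)\le\mu_m$. So there is an extension
$$1\to L^\times/\mu_m\to\mathcal N/N\mu_m\to\Pi\to1.\tag{5}$$
Let $\omega\in H^2(\Pi,L^\times/\mu_m)$ be its class. We show that $\omega=0$.

Fix a prime $q$, with $Y,\varphi,\xi,d$ as in 4.1. Let $\mathcal S\le\mathcal N$ be the stabilizer of the $L$-valued pair $(Y,\xi)$. It contains $L^\times$. Since the Galois group is abelian, an element of $\mathcal A$ fixing $(Y,\varphi)$ also fixes $(Y,\xi)$. As $\mathcal A\to\Pi$ is onto, Proposition 1(a) shows that the image $\Pi_0$ of $\mathcal S$ in $\Pi$ has index prime to $q$.

The group $\mathcal S$ commutes with the idempotent
$$f=\frac1{|Y|}\sum_{y\in Y}\xi(y^{-1})y\in LY.$$
It therefore preserves $W=fV$, which has dimension $d$.

Put $U=\mathcal S\cap N$. Let $j=2$ if $q$ is odd, and $j=1$ if $q=2$. We claim that
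$$\det(u|_W)^j\in\mu_m\qquad(u\in U).\tag{6}$$
These determinants are roots of unity in $L$, so they lie in $\pm\mu_m$. This proves (6) unless $q=2$ and $m$ is odd. In that case $2\notin\pi$. The action of $U$ on the constituents of $\xi$ gives a homomorphism $U\to\operatorname{Gal}(L(\varphi)/L)$ whose kernel fixes $(Y,\varphi)$. By parts (b) and (c) of Proposition 1, $|U|$ is odd, and (6) follows again.

Choose lifts $t_a\in\mathcal S$ of the elements $a\in\Pi_0$. Since $\mathcal S\cap L^\times N=L^\times U$, we can write
$$t_at_b=z_{a,b}\,u_{a,b}\,t_{ab},\qquad z_{a,b}\in L^\times,\quad u_{a,b}\in U.$$
The cocycle $z_{a,b}\mu_m$ represents the restriction of $\omega$ to $\Pi_0$.

Fix a nonzero vector $v$ of the line $\bigwedge^dW$, and write $t_av=h_av$ with $h_a\in L^\times$. Applying the last equation to $v$ gives
$$h_a\,\sigma_{t_a}(h_b)\,h_{ab}^{-1}=z_{a,b}^{\,d}\,\det(u_{a,b}|_W).$$
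By (6), $jd$ annihilates the restriction of $\omega$. Applying corestriction, we find that $jd\,|\Pi:\Pi_0|$ annihilates $\omega$. This integer is prime to $q$. Since $q$ was arbitrary, $\omega=0$.

Let $\mathcal G_m/N\mu_m$ be a complement in (5). Then $N\trianglelefteq\mathcal G_m$, and we have an exact sequence
$$1\to\mu_m\to\mathcal G_m\to\mathcal A_m\to1.$$

### 4.3 Descent from $m$ to $n$

The integer $m/n$ is the product of the primes of $\pi$ that do not divide $n$. Each such prime $p$ satisfies $\gcd(p(p-1),w)=1$. Hence $I=\operatorname{Gal}(L/\mathbb Q_n)$ has order prime to $w$.

Write $\mu_m=A\times B$, where $A$ is the Hall subgroup for the primes dividing $w$. Then $Z(N)\le A\le\mu_n$.

Let $p$ divide $|B|$. Then $p\in\pi$ and $p\nmid w$, so $\mu_p\not\subseteq E$. Some $\delta\in\operatorname{Gal}(L/E)$ therefore acts on the Sylow subgroup $B_p$ as $z\mapsto z^i$ with $i\not\equiv1\pmod p$. The image of $(1,\delta)$ in $\Pi$ is central, and central elements act trivially on cohomology. Thus $i-1$ annihilates the $p$-group $H^2(\Pi,B_p)$. It follows that $H^2(\Pi,B)=0$.

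So the extension $\mathcal G_m/NA$ of $\Pi$ by $B$ splits. We obtain a subgroup $\mathcal G'\le\mathcal G_m$ that contains $N$ and maps onto $\mathcal A_m$ with kernel $A$.

The preimage of $1\times I$ in $\mathcal G'$ is normal. It is a central extension of $I$ by $A$, and these groups have coprime orders. It therefore has the form $A\times J$, with $J\cong I$ and $J\trianglelefteq\mathcal G'$.

By Galois descent, the fixed space $V'=V^J$ is a $\mathbb Q_n$-form of $V$. It is stable under $\mathcal G'$, and as an $N$-module it affords $\theta$. The group induced by $\mathcal G'$ on $V'$ maps onto $\mathcal A_n$. The kernel is the image of $A\times J$, which is $A$. Multiplying this group by the scalars $\mu_n$ gives the required group $\mathcal G$. ∎

## 5. Proof of Theorem A

Fix $V$ and $\mathcal G$ as in Theorem C. They are chosen from $(N,\theta)$ alone.

### 5.1 The model

Put
$$K=F(\mu_n),\qquad\Gamma=\operatorname{Gal}(K/F),\qquad\Delta=\operatorname{Gal}(K/F(\theta)).$$
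Identify $\Gamma$ with a subgroup of $\operatorname{Gal}(\mathbb Q_n/\mathbb Q)$ by restriction. Define
$$\mathcal G_F=\{t\in\mathcal G:\sigma_t\in\Gamma\},\qquad N_1=C_{\mathcal G_F}(N),\qquad C=\mu_n.$$
By Theorem C, $t\mapsto\sigma_t$ induces an isomorphism $N_1/C\cong\Delta$.

Let $\lambda(z)=z^{-1}$ for $z\in C$, and put $\theta_1=\lambda^{N_1}$. We have $tzt^{-1}=\sigma_t(z)$, so $\lambda$ has inertia group $C$ in $N_1$. Hence $\theta_1$ is irreducible.

An element $\sigma\in\Gamma$ fixes $\theta_1$ exactly when $\sigma\circ\lambda$ is $N_1$-conjugate to $\lambda$, that is, when $\sigma\in\Delta$. So $F(\theta_1)=F(\theta)$.

Now define
$$\widetilde G=\{(g,t)\in\widehat G\times\mathcal G_F:\ gxg^{-1}=txt^{-1}\text{ for all }x\in N\}.$$
By semi-invariance and Theorem C, the projection $\widetilde G\to\widehat G$ is onto. Its kernel is $1\times N_1$.

The subgroup $N^{\mathrm d}=\{(x,x):x\in N\}$ is normal in $\widetilde G$, and the kernel of $\widetilde G\to G$ is $N^{\mathrm d}\times(1\times N_1)$. Therefore
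$$\widehat G_1=\widetilde G/N^{\mathrm d}$$
has a surjection $\kappa_1$ onto $G$ with kernel $N_1$.

Composing any of $\lambda$, $\theta_1$, $\theta$ with conjugation by $(g,t)$ has the same effect as applying $\sigma_t$ to its values. So $\lambda$ and $\theta_1$ are semi-invariant, and the two actions of $G$ on $F(\theta)$ agree. Equality of the Brauer–Clifford classes is proved in 5.4.

### 5.2 A Morita equivalence between the normal subgroups

We use the following form of Fourier inversion. Let $S\subseteq\mathbb C$ be a subring and $T$ a finite group. Let $P$ be an $ST$-module, finitely generated and projective over $S$, that affords $\chi\in\operatorname{Irr}T$. If $|T|/\chi(1)$ is a unit of $S$, then
$$STe_\chi\longrightarrow\operatorname{End}_S(P)\quad\text{is an isomorphism.}\tag{7}$$
Its inverse is $f\mapsto\frac{\chi(1)}{|T|}\sum_{x\in T}\operatorname{tr}(fx^{-1})\,x$.

Let $R$ be as in Theorem A(2), and put $S=R[\mu_n]$. Both $k=|N|/\theta(1)$ and $n=|N_1|/\theta_1(1)$ are units in $R$. Since $R$ is integrally closed, $e\in RN$ and $e_1\in RN_1$.

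The minimal polynomial over $F$ of a primitive $n$-th root of unity has coefficients in $R$. The differences of its distinct roots divide $n$, so they are units in $S$. Hence $S$ is free of finite rank over $R$, and
$$S\otimes_RS\cong\prod_{\sigma\in\Gamma}S,\qquad a\otimes b\mapsto(a\,\sigma(b))_\sigma.\tag{8}$$

Since $\mathcal G$ is finite, it stabilizes a full $\mathbb Z[\mu_n]$-lattice $M_0$ in $V$. This lattice is projective, because $\mathbb Z[\mu_n]$ is a Dedekind domain. Put
$$M=S\otimes_{\mathbb Z[\mu_n]}M_0,\qquad t(s\otimes v)=\sigma_t(s)\otimes tv\quad(t\in\mathcal G_F).$$
Make $M$ an $(RN,RN_1)$-bimodule by setting $v\cdot u=u^{-1}v$ for $u\in N_1$. Then $C$ acts on the right through $\lambda$.

By (8), $S\otimes_RM=\bigoplus_{\sigma\in\Gamma}M_\sigma$. Here $M_\sigma$ is $S$-projective, it affords $\sigma\circ\theta$ as a left $N$-module, and $C$ acts on it on the right through $\sigma\circ\lambda$. The group $N_1/C\cong\Delta$ permutes the summands freely. Grouping them into orbits gives
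$$S\otimes_RM\cong\bigoplus_{\sigma\in\Gamma/\Delta}M_\sigma\otimes_SU_\sigma,\qquad U_\sigma=e_{\sigma\circ\lambda}SN_1.\tag{9}$$
The right module $U_\sigma$ is $S$-free and affords $\sigma\circ\theta_1$. In particular $eM=M=Me_1$.

By (7), $SNe=\prod_{\Gamma/\Delta}\operatorname{End}_S(M_\sigma)$. Likewise $SN_1e_1$ is the product of the rings of $S$-endomorphisms of the $U_\sigma$, acting on the right. The modules $M_\sigma$ and $U_\sigma$ are progenerators over $S$. So (9) is a Morita bimodule for $SNe$ and $SN_1e_1$.

For an $RN_1e_1$-module $W$ and an $RNe$-module $U$, consider the adjunction maps
$$W\to\operatorname{Hom}_{RN}(M,M\otimes_{RN_1}W),\qquad M\otimes_{RN_1}\operatorname{Hom}_{RN}(M,U)\to U.\tag{10}$$
They commute with the finite free base change $R\to S$, and they become bijective over $S$. Hence they are bijective.

### 5.3 Extending the equivalence

Let $H\le G$, and let $\widehat H$, $\widehat H_1$, $\widetilde H$ be its preimages in $\widehat G$, $\widehat G_1$, $\widetilde G$. The group $\widetilde H$ acts on $M$ through its second coordinate.

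For an $R\widehat H_1e_1$-module $W$, let $\widetilde H$ act diagonally on
$$\Phi_H(W)=M\otimes_{RN_1}W.$$
This is the module of coinvariants of $M\otimes_RW$ under the normal subgroup $1\times N_1$. It is therefore a module for $\widetilde H/(1\times N_1)=\widehat H$. An element $x\in N$ lifts to $(x,x)$ and acts as $x\otimes1$.

For an $R\widehat He$-module $U$, let $\widetilde H$ act on $\Psi_H(U)=\operatorname{Hom}_{RN}(M,U)$ by
$$((g,t)f)(v)=g\,f(t^{-1}v).$$
The subgroup $N^{\mathrm d}$ acts trivially, so $\Psi_H(U)$ is an $\widehat H_1$-module.

The maps (10) are $w\mapsto(v\mapsto v\otimes w)$ and $v\otimes f\mapsto f(v)$. Both are $\widetilde H$-equivariant. Thus $\Phi_H$ and $\Psi_H$ are mutually inverse equivalences.

By construction, the $\Phi_H$ commute with restriction and with tensoring by $RH$-modules. They commute with induction because induction is left adjoint to restriction. The functor $\Phi_G$ is given by the $G$-graded bimodule $M\otimes_{RN_1}R\widehat G_1$. This proves part 2.

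If $g\in C_{\widehat G}(N)$, then $(g,1)\in\widetilde G$. Let $\iota(g)$ be its image in $\widehat G_1$. It centralizes $N_1$, and $g$ acts on $M\otimes_{RN_1}W$ as $1\otimes\iota(g)$. This proves part 3.

### 5.4 The Brauer–Clifford class

Take $R=F$, so that $S=K$. Let $W$ be a nonzero finite-dimensional $F\widehat G_1e_1$-module. By 5.2, the map
$$\operatorname{End}_{FN_1}(W)\to\operatorname{End}_{FN}(\Phi_G(W)),\qquad f\mapsto1\otimes f,$$
is an algebra isomorphism. It is $G$-equivariant because the action on $\Phi_G(W)$ is diagonal.

It remains to compare the identifications of the centres with $F(\theta)$. An element $z\in Z(FNe)$ acts on the $K$-space $M$ as the scalar $\omega_\theta(z)$. An element $z_1\in Z(FN_1e_1)$ lies in $FC$, since $\theta_1$ vanishes outside $C$. It acts on $M$ on the right as $\lambda(z_1)=\omega_{\theta_1}(z_1)$.

The isomorphism is therefore $F(\theta)$-linear, and $[[\theta_1,\kappa_1,F]]=[[\theta,\kappa,F]]$. Together with 5.1, this proves part 1. ∎

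### 5.5 Proof of Corollary D

1. By the Clifford correspondence we may assume that $\theta$ is invariant. Apply Theorem A with $R=F=\mathbb Q_{n\exp G}$. Then $N_1=C$, so $\exp\widehat G_1$ divides $n\exp G$. By Brauer's theorem [I, Theorem 10.3], $F\widehat G_1e_1$ is split. Hence so is the Morita equivalent algebra $F\widehat Ge$.

2. For $g$ in a transversal of $N$ containing $1$, choose a linear element $t_g\in\mathcal G$ inducing conjugation by $g$ on $N$, with $t_1=1$. Then $xg\mapsto xt_g$, for $x\in N$, is an associated projective representation. Its factor set consists of scalars in $\mathcal G$, so it lies in $\mu_n$.

3. The order $|\widehat G_1|=|G|\,n\,[\mathbb Q_n:E]$ is bounded in terms of $G$, $E$ and $\pi$. So there are only finitely many possible models up to isomorphism. ∎

## 6. Proof of Theorem B

Let $\Lambda$ consist of the following integers: $2$, if $2\in\pi$; $4$, if $\varepsilon=4$; and the odd primes of $\pi^*$ that do not divide $c$. Then $n(\theta)$ is the least common multiple of $c$ and the members of $\Lambda$.

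For each $\ell\in\Lambda$ we construct groups $N_\ell\trianglelefteq G_\ell$, with prime index $q_\ell$, and a faithful character $\chi_\ell$ of $G_\ell$ whose restriction $\theta_\ell$ to $N_\ell$ is irreducible. They will satisfy:

* (i) $\mathbb Q(\theta_\ell)\subseteq E$, and the codegree $k_\ell$ of $\theta_\ell$ is a $\pi$-number;
* (ii) $N_\ell$ has abelian Sylow $2$-subgroups unless $\ell=4$;
* (iii) if $\mathbb Q(\chi_\ell)\subseteq\mathbb Q_{q_\ell j}$, then $\ell\mid j$.

**The case $\ell=2$.** Take $C_2\trianglelefteq C_4$ and a faithful linear character. Then $k_2=2$. Condition (iii) holds because $\sqrt{-1}\in\mathbb Q_{2j}$ forces $2\mid j$.

**The case $\ell=4$.** Take the dihedral groups $D_8\trianglelefteq D_{16}$, of orders $8$ and $16$, and a faithful irreducible character of degree $2$. Its restriction is rational, with $k_4=4$. Condition (iii) holds because $\sqrt2\in\mathbb Q_{2j}$ forces $4\mid j$.

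**The case $\ell=p$ odd.** Since $p\nmid c$, we have $p\nmid w$. As $p\in\pi^*$, some prime $q$ divides both $p-1$ and $w$. Thus $q\in\pi$ and $\mu_q\subseteq E$.

Let $\nu$ be a character of $\mathbb F_p^\times$ of order $q$, and let $\zeta$ be a primitive $p$-th root of unity. On a space with basis $(v_a)_{a\in\mathbb F_p^\times}$ define
$$xv_a=\zeta^av_a,\qquad s_bv_a=v_{ba}\quad(b\in\mathbb F_p^\times),\qquad tv_a=\nu(a)v_a.$$
The group $N_p$ generated by $x$, the $s_b$ and the scalars $\mu_q$ is isomorphic to $(C_p\rtimes C_{p-1})\times C_q$. It acts irreducibly, with character field $\mathbb Q_q$ and codegree $pq$. This gives (i) and (ii).

We have $t^q=1$, $tx=xt$ and $ts_bt^{-1}=\nu(b)s_b$. So $t$ normalizes $N_p$. Put $G_p=N_p\langle t\rangle$, with natural character $\chi_p$. The value
$$\chi_p(tx)=\sum_{a\in\mathbb F_p^\times}\nu(a)\zeta^a$$
is a nonzero Gauss sum. The automorphism $\zeta\mapsto\zeta^b$ of $\mathbb Q_{pq}/\mathbb Q_q$ multiplies it by $\nu(b)^{-1}$, so it does not lie in $\mathbb Q_q$. Hence $t\notin N_p$ and $q_p=q$. If $p\nmid j$, then $\mathbb Q_{pq}\cap\mathbb Q_{qj}=\mathbb Q_q$. This proves (iii).

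**The product.** Put
$$\widehat G'=N\times\prod_{\ell\in\Lambda}G_\ell,\qquad N'=N\times\prod_{\ell\in\Lambda}N_\ell,\qquad\theta'=\theta\times\prod_{\ell\in\Lambda}\theta_\ell.$$
Then $\theta'$ is invariant in $\widehat G'$ and has field of values $E$.

All the factors of $\theta'$ are faithful. So $\ker\theta'$ is central in $N'$ and meets $N$ trivially. Its order therefore divides $\prod|Z(N_\ell)|$, which divides $\prod k_\ell$. The codegree of $\theta'$ is thus a multiple of $k$ and a divisor of $k\prod k_\ell$. So $\pi$ is unchanged. Since $N$ embeds in $N'/\ker\theta'$, condition (ii) shows that $\varepsilon$ is unchanged as well.

Now let $(\widehat G_1,N_1,\theta_1)$ be any cyclotomic model of this triple over $\mathbb Q$, with cyclic subgroup $C$ of order $j$ and linear character $\lambda$. Since $E=\mathbb Q(\theta_1)\subseteq\mathbb Q_j$, we have $c\mid j$.

Fix $\ell\in\Lambda$, and let $H=G_\ell/N_\ell$, viewed as a subgroup of $\widehat G'/N'$. Replacing the factor $\theta_\ell$ of $\theta'$ by $\chi_\ell$ gives an extension $\chi$ of $\theta'$ to the preimage of $H$. Its field of values contains $\mathbb Q(\chi_\ell)$.

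Equality of Brauer–Clifford classes gives, over each subgroup of the quotient, a correspondence of irreducible characters that preserves fields of values ([T, Theorem 7.12]; see [L, Corollary B]). So some $\psi\in\operatorname{Irr}(\kappa_1^{-1}(H)\mid\theta_1)$ satisfies $\mathbb Q(\psi)=\mathbb Q(\chi)$.

The character $\psi$ is induced from the inertia group $T$ of $\lambda$ in $\kappa_1^{-1}(H)$. Since $\lambda^{N_1}$ is irreducible, $T\cap N_1=C$. Hence $|T|$ divides $q_\ell j$, and
$$\mathbb Q(\chi_\ell)\subseteq\mathbb Q(\psi)\subseteq\mathbb Q_{q_\ell j}.$$
By (iii), $\ell\mid j$. This holds for every $\ell\in\Lambda$, so $n(\theta)\mid j$. ∎
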